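# The Böhm–Lack–Street embedding theorem without unit axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm, Lack and Street embedded the 2-category of weak mixed distributive laws fully faithfully in a 2-category of commutative squares. Böhm obtained the analogue for finitely many monads. We show that both unit axioms can be deleted from these theorems, and that any finite mixture of monads and comonads can be allowed. We give a condition on triples which, together with Yang–Baxter equations and one unit axiom for the mixed laws, lets the whole cube be built from ordinary Eilenberg–Moore objects. We show that this condition cannot be omitted. We also extend the description of the image, and prove that weak composition of any number of monads is associative without unit axioms.

## 1. Known results

A weak distributive law, whether between two monads [S2] or between a monad and a comonad [BLS], has four axioms. Two concern the (co)multiplications. The other two, called (L) and (R) below, concern the (co)units. Let $\mathcal K$ be a 2-category with Eilenberg–Moore objects in which idempotent 2-cells split. The best previous results known to us are these.

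* Böhm, Lack and Street embed the 2-category $\mathsf{Wdl}(\mathcal K)$ of weak mixed laws fully faithfully in $\mathcal K^{\mathbf 2\times\mathbf 2}$ and describe the image [BLS, Theorems 2.3 and 3.3].
* Böhm [B2] treats $N$ monads related by weak distributive laws obeying the Yang–Baxter equation. She embeds their 2-category $\mathsf{Wdl}^{(N-1)}(\mathcal K)$ in $\mathcal K^{\mathbf 2^N}$ and proves that weak composition is associative, extending Cheng [C]. Both unit axioms are assumed.
* For a single law with only one unit axiom, weak liftings are constructed in [B1] and [Ga]. Garner's laws [Ga] satisfy (L) but in general not (R), so the two embedding theorems do not cover them. Goy [Go] proves associativity for three monads related by such laws.

We follow [Ga] and [PS] in using non-unital algebras. Compression by an idempotent to restore a unit appears in [W]. Testing a morphism on one generic algebra is the method of [BLS].

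## 2. Definitions and new results

**Throughout, idempotent 2-cells split in $\mathcal K$**, except in Example 3. We take $\mathsf{Cat}$ large enough that $\mathcal K$ is small. Horizontal composition is juxtaposition and vertical composition is a dot.

Let $N=m+n$ and $I=\{1,\dots,N\}$. A **system** consists of monads $s_1,\dots,s_m$ and comonads $s_{m+1},\dots,s_N$ on an object $A$, with a **law** $\lambda=\lambda_{ij}$ for each $i<j$.

* For monads $s=s_i$, $t=s_j$, a law is a 2-cell $\lambda:ts\to st$ with
$$\lambda\cdot\mu s=s\mu\cdot\lambda t\cdot t\lambda,\qquad \lambda\cdot t\mu=\mu t\cdot s\lambda\cdot\lambda s.$$
* For a monad $t=s_i$ and a comonad $c=s_j$, it is a 2-cell $\lambda:tc\to ct$ with
$$\lambda\cdot\mu c=c\mu\cdot\lambda t\cdot t\lambda,\qquad \delta t\cdot\lambda=c\lambda\cdot\lambda c\cdot t\delta.$$
* For two comonads, it is a 2-cell $s_js_i\to s_is_j$ satisfying the duals of the axioms for two monads.

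No axiom involves units or counits. Here and below, **duality** means reversing the 2-cells and the order of $I$.

The omitted axioms are the following.

| Case | Auxiliary 2-cell | (L) | (R) |
|---|---|---|---|
| two monads | $\theta=\lambda\cdot\eta\eta:1\to st$ | $\lambda\cdot t\eta=s\mu\cdot\theta t$ | $\lambda\cdot\eta s=\mu t\cdot s\theta$ |
| mixed | $\theta=\varepsilon t\cdot\lambda\cdot\eta c:c\to t$ | $\lambda\cdot\eta c=c\theta\cdot\delta$ | $\varepsilon t\cdot\lambda=\mu\cdot t\theta$ |

For two comonads, (L) and (R) are defined so that duality interchanges them. Garner's laws are the laws between monads with $\lambda\cdot t\eta=\eta t$, which implies (L).

Any three of the $s_i$ have one arrangement which their three laws can reverse. The **Yang–Baxter equation** says that the two ways of doing so agree.

For $J\subseteq I$, a **$J$-semialgebra** is a 1-cell $a:X\to A$ with an associative action $\alpha_i:s_ia\to a$ or a coassociative coaction $\gamma_i:a\to s_ia$ for each $i\in J$. For $i<j$ in $J$ we require the appropriate one of
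$$
\begin{aligned}
\alpha_j\cdot s_j\alpha_i&=\alpha_i\cdot s_i\alpha_j\cdot\lambda a,\\
\gamma_j\cdot\alpha_i&=s_j\alpha_i\cdot\lambda a\cdot s_i\gamma_j,\\
s_i\gamma_j\cdot\gamma_i&=\lambda a\cdot s_j\gamma_i\cdot\gamma_j .
\end{aligned}\tag{1}
$$
Put $p_i=\alpha_i\cdot\eta a$ or $p_i=\varepsilon a\cdot\gamma_i$. A **$J$-algebra** is a semialgebra with all $p_i=1$. Morphisms are 2-cells commuting with all the (co)actions.

The $J$-algebras define a 2-functor $\mathrm{Alg}_J:\mathcal K^{\rm op}\to\mathsf{Cat}$, and $\mathrm{Alg}_\varnothing=\mathcal K(-,A)$. With the forgetful maps, these form the **cube** of the system. For a weak mixed law, its representing objects form the square of [BLS].

**Theorem A (embedding).** *For all $m,n$, systems form a 2-category $\mathsf{Sys}_{m,n}(\mathcal K)$, with 1-cells defined by the explicit equation (6). It contains $\mathsf{Wdl}(\mathcal K)$ when $m=n=1$, and $\mathsf{Wdl}^{(m-1)}(\mathcal K)$ when $n=0$, as full sub-2-categories. The cube 2-functor*
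$$\mathsf{Sys}_{m,n}(\mathcal K)\longrightarrow[\mathcal K^{\rm op},\mathsf{Cat}]^{\mathbf 2^N}$$
*is an isomorphism on hom-categories. Hence the systems with representable cubes embed fully faithfully in $\mathcal K^{\mathbf 2^N}$. If $\mathcal K$ has inserters and equifiers, all cubes are representable.*

The next theorem makes only the assumptions on $\mathcal K$ used in [BLS] and [B2]. It involves an identity $(\mathrm M_{ijk})$ for semialgebras, defined in §3. For three monads it reads
$$\alpha_k\cdot s_kp_j\cdot s_k\alpha_i=p_k\cdot p_j\cdot\alpha_k\cdot s_k\alpha_i\cdot s_ks_i(p_j\cdot p_i).$$

**Theorem B (representability).** *Suppose $\mathcal K$ has Eilenberg–Moore objects for monads (if $m>0$) and for comonads (if $n>0$). The cube of a system is representable provided that:*

1. *every triple satisfies the Yang–Baxter equation;*
2. *every triple $i<j<k$ satisfies $(\mathrm M_{ijk})$;*
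3. *the mixed laws all satisfy (L), or they all satisfy (R).*

*The identity $(\mathrm M_{ijk})$ holds whenever $\lambda_{jk}$ satisfies (L) or $\lambda_{ij}$ satisfies (R). Condition 2 cannot be omitted.*

Thus, under the original hypotheses on $\mathcal K$, two monads need no unit axiom, and a monad and a comonad need only one. Every Yang–Baxter system of laws satisfying (L) is covered, for all $m$ and $n$.

For the next statement, "(co)monadic" means isomorphic to an Eilenberg–Moore projection.

**Theorem C (image).** *Suppose $\mathcal K$ has Eilenberg–Moore objects for monads and comonads. A commutative square*
$$
\begin{array}{ccc}
E&\xrightarrow{\ \bar V\ }&A_1\\
{\scriptstyle\bar U}\downarrow\ &&\ \downarrow{\scriptstyle U}\\
A_2&\xrightarrow{\ V\ }&A
\end{array}
$$
*is isomorphic to the square of a mixed law satisfying (L) if and only if $U$ and $\bar U$ are monadic, with monads $t$ and $\bar t$ say, $V$ is comonadic, and the canonical 2-cell $\pi:tV\to V\bar t$ has a section $\iota$ such that*
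$$\iota\cdot V\bar\mu=\mu V\cdot t\iota\cdot\iota\bar t. \tag{2}$$

In [BLS], $\bar V$ must also be comonadic, and $\iota$ must be $t$-linear, which implies (2). Example 1 shows that our images are strictly larger.

**Theorem D (associativity).** *Consider any Yang–Baxter system of monads. For each nonempty $J\subseteq I$ there is a canonical monad $R_J$, a retract of the increasing product $T_J=\prod_{j\in J}s_j$, with $R_{\{j\}}=s_j$. If $\max J<\min H$, the given laws induce a law $R_HR_J\to R_JR_H$ whose composite monad is $R_{J\cup H}$. Thus all bracketings give $R_I$.*

*If the given laws are Garner's laws, so are the induced laws. If all $(\mathrm M_{ijk})$ hold, the algebras of $R_J$ are the $J$-algebras.*

We do not know whether condition 3 can be removed from Theorem B, and we describe the image only in the case of Theorem C and its dual. Theorem A has neither restriction.

## 3. A calculus for semialgebras

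Fix $J\subseteq I$, and let $a$ be a variable $J$-semialgebra. For 1-cells $f,g:A\to B$, consider the following expressions for 2-cells $fa\to ga$.

* A **scalar** is $\chi a$, where $\chi:f\to g$.
* For a monad $s_i$, an **$i$-letter** is $g\alpha_i\cdot\chi a$, where $\chi:f\to gs_i$.
* For a comonad $s_i$, an **$i$-letter** is $\chi a\cdot f\gamma_i$, where $\chi:fs_i\to g$.

A **word** is a formal vertical composite of these. Two words are called equal if they agree on every $J$-semialgebra. We write composites of words by juxtaposition and suppress left whiskering. In particular, $p_i$ is an $i$-letter which commutes with scalars. Morphisms of semialgebras commute with all words.

**Lemma 1.**

(a) *A composite of an $i$-letter with a scalar or another $i$-letter is an $i$-letter. Every $i$-letter $y$ satisfies $p_iy=y=yp_i$.*

(b) *Let $i<j$, let $x$ be a $j$-letter and $y$ an $i$-letter. Then $xy=y'x'$ for an $i$-letter $y'$ and a $j$-letter $x'$.*

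(c) *For such letters, axiom (L) for $\lambda_{ij}$ implies $xp_i=p_jp_ix$, and axiom (R) implies $p_jy=yp_jp_i$.*

*Proof.* (a) Scalars are absorbed by the interchange law. By (co)associativity, letters compose by (co)Kleisli composition of their 2-cells $\chi$, and $p_i$ corresponds to the (co)Kleisli identity.

(b) By interchange, $xy$ is a whiskered left side of (1), composed with scalars. Substitute the right side and use (a).

(c) It suffices to treat the structure maps. For two monads, (1) gives $p_jp_i=\alpha_i\cdot s\alpha_j\cdot\theta a$. Axioms (L) and (R) then give, respectively,
$$\alpha_j\cdot tp_i=\alpha_i\cdot s\alpha_j\cdot(s\mu\cdot\theta t)a=p_jp_i\cdot\alpha_j,$$
$$p_j\cdot\alpha_i=\alpha_i\cdot s\alpha_j\cdot(\mu t\cdot s\theta)a=\alpha_i\cdot s(p_jp_i).$$
In the mixed case $p_jp_i=\alpha_i\cdot\theta a\cdot\gamma_j$, and they give
$$\gamma_j\cdot p_i=c\alpha_i\cdot(c\theta\cdot\delta)a\cdot\gamma_j=c(p_jp_i)\cdot\gamma_j,$$
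$$p_j\cdot\alpha_i=\alpha_i\cdot(\mu\cdot t\theta)a\cdot t\gamma_j=\alpha_i\cdot t(p_jp_i).$$
The remaining case is dual. ∎

By (a) and (b), every word equals a **sorted** word involving the same indices: a scalar, or a product of letters whose indices strictly increase from left to right. Therefore
$$p_iu=u\ \text{ if $i$ is the least index in $u$},\qquad up_j=u\ \text{ if $j$ is the greatest.}\tag{3}$$
Applying this to $p_ju$ and $vp_j$ gives
$$
\begin{aligned}
\ell p_j=\ell,\ \text{all indices of $u$ are}\le j\quad&\Longrightarrow\quad \ell up_j=\ell u,\\
p_jr=r,\ \text{all indices of $v$ are}\ge j\quad&\Longrightarrow\quad p_jvr=vr.
\end{aligned}\tag{4}
$$

In particular $p_ip_jp_i=p_jp_ip_j=p_jp_i$ for $i<j$. These are the relations of Kiselman's semigroup [KM]. We use the element corresponding to its zero:
$$e=\text{the product of the }p_i\ (i\in J)\text{ in decreasing order}.$$
Applying (3) to initial and final segments gives $p_ie=e=ep_i$. Hence $e^2=e$.

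For $i<j<k$, condition $(\mathrm M_{ijk})$ is that
$$xp_jy=p_kp_j\,xy\,p_jp_i \tag{M}$$
on all $\{i,j,k\}$-semialgebras, for every $k$-letter $x$ and $i$-letter $y$.

By (3), $xp_jy$ is unchanged by multiplication on either side by $p_i$, $p_j$ or $p_k$. If $\lambda_{jk}$ satisfies (L), then $xp_jy=p_kp_jxy$. If $\lambda_{ij}$ satisfies (R), then $xp_jy=xyp_jp_i$. Either identity therefore implies (M), as asserted in Theorem B.

The next proposition is the main tool. Its hypothesis is empty when $|J|\le2$.

**Proposition 2 (compression).** *Suppose (M) holds for all triples in $J$. Then*
$$e\,u\,e\,v\,e=e\,uv\,e\tag{5}$$
*for all composable words $u,v$.*

*Given a $J$-semialgebra $a$, split $e$ as $\iota\cdot\pi$, with $\pi:a\to a^\circ$. Then*
$$\alpha_i^\circ=\pi\cdot\alpha_i\cdot s_i\iota,\qquad\gamma_i^\circ=s_i\pi\cdot\gamma_i\cdot\iota$$
*make $a^\circ$ a $J$-algebra, on which each word $u$ has the value $\pi u\iota$. This construction is functorial, with $h^\circ=\pi\cdot h\cdot\iota$.*

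*Proof.* The factors of the middle $e$ can be removed one at a time. So for (5) it suffices to prove $eup_jve=euve$ for each $j$ and all $u,v$.

Fix $j$. Call a word $r$ *low* if $p_lr=r$ for all $l\le j$. Call $\ell$ *high* if $\ell p_l=\ell$ for all $l\ge j$.

*Step 1. If $x$ is a $k$-letter with $k>j$, if $v$ is sorted with indices $<j$, and if $r$ is low, then $xp_jvr=p_kp_jxvr$.*

Induct on the number of letters in $v$. If there are none, use $xp_j=p_kp_jxp_j$ and $p_jr=r$. Otherwise write $v=yv'$ with $y$ an $i$-letter, and write $xy=y'x'$ by Lemma 1(b). Then
$$
\begin{aligned}
xp_jyv'r&=p_kp_j\,xy\,p_jp_iv'r&&\text{by (M)}\\
&=p_kp_jy'\,x'p_jv'r&&\text{by (4)}\\
&=p_kp_jy'\,p_kp_jx'v'r&&\text{by induction}\\
&=p_kp_jy'x'v'r&&\text{by (3)},
\end{aligned}
$$
which is $p_kp_jxvr$.

*Step 2. If in addition $\ell$ is high and $u$ is sorted with indices $>j$, then $\ell up_jvr=\ell uvr$.*

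Induct on the number of letters in $u$. If there are none, use $\ell p_j=\ell$. Otherwise write $u=u'x$ with $x$ a $k$-letter. Step 1 and (4) give
$$\ell u'xp_jvr=\ell u'p_kp_jxvr=\ell u'p_jxvr.$$
By Lemma 1(b), $xv=v'x'$, where $x'$ is a $k$-letter and $v'$ is sorted with the same indices as $v$. The word $x'r$ is low by (4). By induction the last expression is $\ell u'v'x'r=\ell uvr$.

*Step 3.* Sort arbitrary words as $u=u_{\le j}u_{>j}$ and $v=v_{<j}v_{\ge j}$. By (4), $eu_{\le j}$ is high and $v_{\ge j}e$ is low. Step 2 now proves (5).

By interchange, a scalar or letter $x$ has the value $\pi x\iota$ on $a^\circ$. By (5), the same holds for every word. The semialgebra axioms are equations between words, so they pass from $a$ to $a^\circ$. Moreover $\pi p_i\iota=1$, so $a^\circ$ is an algebra. A semialgebra morphism commutes with $e$ and with all letters, which gives functoriality. ∎

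Condition (M) is also necessary for this conclusion. Suppose $a^\circ$ is an algebra for $J=\{i,j,k\}$. The identity $xy=y'x'$ on $a^\circ$ says that $exeye=ey'ex'e$ on $a$. By (3) and (4), the left side is $xp_jy$ and the right side is $exye=p_kp_jxyp_jp_i$.

We also need Beck's lifting construction, with the units left out.

**Lemma 3.** *Let $t=s_i$ be a monad and $J\subseteq\{i+1,\dots,N\}$. Assume the Yang–Baxter equation for $i,j,k$ whenever $j<k$ lie in $J$. If $b$ is a $J$-semialgebra, then $tb$ is functorially a $(J\cup\{i\})$-semialgebra, with structure maps*
$$\mu b,\qquad t\alpha_j\cdot\lambda_{ij}b,\qquad\lambda_{ij}b\cdot t\gamma_j.$$
*If $b$ underlies a $(J\cup\{i\})$-semialgebra, then $\alpha_i:tb\to b$ is a morphism of such semialgebras.*

*Proof.* The new $j$-structure is (co)associative because $\lambda_{ij}$ is compatible with the (co)multiplication of $s_j$. Equation (1) for $i,j$ follows from compatibility of $\lambda_{ij}$ with the multiplication of $t$.

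For $j,k\in J$, substitute equation (1) for $b$ into equation (1) for $tb$. The two sides become the two sides of the Yang–Baxter equation, composed with the same structure maps of $b$. For example, if $s_j$ is a monad and $c=s_k$ a comonad, they are $ct\alpha_j\cdot Yb\cdot s_jt\gamma_k$ for
$$Y=\lambda_{ik}s_j\cdot t\lambda_{jk}\cdot\lambda_{ij}c\quad\text{and}\quad Y=c\lambda_{ij}\cdot\lambda_{jk}t\cdot s_j\lambda_{ik}.$$
For two monads they have the form $t(\alpha_j\cdot s_j\alpha_k)\cdot Yb$, and for two comonads the form $Yb\cdot t(s_k\gamma_j\cdot\gamma_k)$.

The last assertion restates associativity of $\alpha_i$ and (1). ∎

## 4. Proof of Theorem A

Fix $i<j$ with $s_i$ a monad. Pairs of comonads are treated dually throughout. We define a word $\langle\chi\rangle$ and two operations $P,Q$ on 2-cells.

For two monads $s,t$ and $\chi:f\to gst$, put
$$\langle\chi\rangle=g(\alpha_i\cdot s\alpha_j)\cdot\chi a,$$
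$$P\chi=g(s\mu\cdot\lambda t\cdot\eta st)\cdot\chi,\qquad Q\chi=g(\mu t\cdot s\lambda\cdot st\eta)\cdot\chi.$$
For a monad $t$, a comonad $c$ and $\chi:fc\to gt$, put
$$\langle\chi\rangle=g\alpha_i\cdot\chi a\cdot f\gamma_j,$$
$$P\chi=g(\varepsilon t\cdot\lambda)\cdot\chi c\cdot f\delta,\qquad Q\chi=g\mu\cdot\chi t\cdot f(\lambda\cdot\eta c).$$
In both cases $\langle\chi\rangle$ is an $i$-letter times a $j$-letter. One application of (1), followed by (co)associativity, gives each of
$$p_j\langle\chi\rangle=\langle P\chi\rangle,\qquad\langle\chi\rangle p_i=\langle Q\chi\rangle.$$

**Lemma 4.** *The words $\langle\chi\rangle$ and $\langle\chi'\rangle$ agree on all $\{i,j\}$-algebras if and only if $QP\chi=QP\chi'$.*

*Proof.* On an algebra, $\langle QP\chi\rangle=\langle\chi\rangle$. This proves sufficiency.

For necessity, let $s_j$ (co)act on itself. Lemma 3 makes $G=s_is_j:A\to A$ an $\{i,j\}$-semialgebra, on which $p_i=1$. Substituting its structure maps and using the (co)unit law of $s_j$ gives, in the two cases,
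$$\langle\omega\rangle_G\cdot f\eta\eta=Q\omega,\qquad gt\varepsilon\cdot\langle\omega\rangle_G\cdot f\eta c=Q\omega.$$
So $\langle\omega\rangle_G$ determines $Q\omega$.

By Proposition 2, $G^\circ$ is an algebra, and agreement on $G^\circ$ means $e\langle\chi\rangle e=e\langle\chi'\rangle e$ on $G$. Since $e=p_jp_i$, on $G$ we have
$$e\langle\chi\rangle e=p_j\langle\chi\rangle p_i=\langle P\chi\rangle .$$
Thus $\langle P\chi\rangle_G=\langle P\chi'\rangle_G$, and so $QP\chi=QP\chi'$. ∎

Now take a second, primed, system. Consider a 1-cell $h:A\to A'$ with ordinary monad morphisms $\xi_i:s_i'h\to hs_i$ for $i\le m$, and ordinary comonad morphisms $\xi_i:hs_i\to s_i'h$ for $i>m$. For two monads put
$$\varphi=h\lambda\cdot\xi_js\cdot t'\xi_i,\qquad\psi=\xi_it\cdot s'\xi_j\cdot\lambda'h.$$
For a mixed pair put
$$\varphi=\xi_jt\cdot h\lambda\cdot\xi_ic,\qquad\psi=c'\xi_i\cdot\lambda'h\cdot t'\xi_j.$$

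We call $(h,\xi)$ a **morphism of systems** if every pair satisfies
$$\varphi=QP\psi,\tag{6}$$
or its dual in the case of two comonads. A **2-cell** is a 2-cell of $\mathcal K$ which is a (co)monad transformation for every $\xi_i$.

If $a$ is an algebra, then $ha$ has (co)unital structure maps $h\alpha_i\cdot\xi_ia$ or $\xi_ia\cdot h\gamma_i$. Using (1) for $a$, the two sides of (1) for $ha$ become $\langle\varphi\rangle$ and $\langle\psi\rangle$.

Next, $P\varphi=\varphi=Q\varphi$. For two monads this follows from
$$s\mu\cdot\lambda t\cdot\eta st\cdot\lambda=\lambda\cdot\mu s\cdot\eta ts=\lambda,\qquad
\mu t\cdot s\lambda\cdot st\eta\cdot\lambda=\lambda\cdot t\mu\cdot ts\eta=\lambda.$$
In the mixed case it follows, by interchange, from
$$c\varepsilon t\cdot c\lambda\cdot\lambda c\cdot t\delta=\lambda,\qquad c\mu\cdot\lambda t\cdot t\lambda\cdot t\eta c=\lambda.$$
By Lemma 4, therefore, **equation (6) holds exactly when $h$ carries $\{i,j\}$-algebras to $\{i,j\}$-algebras.** In particular, identities satisfy (6), and (6) is preserved by composition of (co)monad morphisms. This defines $\mathsf{Sys}_{m,n}(\mathcal K)$ and the cube 2-functor.

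*Full faithfulness.* By Yoneda, the component at $\varnothing$ of a morphism of cubes is a unique 1-cell $h$. By [S1], liftings of a 1-cell to Eilenberg–Moore objects correspond bijectively to (co)monad morphism structures on it. Likewise, a 2-cell lifts exactly when it is a (co)monad transformation. Applying this in $[\mathcal K^{\rm op},\mathsf{Cat}]$, the components at singletons correspond to unique $\xi_i$.

Each $\mathrm{Alg}'_J(X)$ is a full subcategory of the fibre product of the $\mathrm{Alg}'_{\{i\}}(X)$, $i\in J$, over $\mathcal K(X,A')$. It is defined by conditions on pairs. Hence the remaining components are unique, and they exist exactly when (6) holds for all pairs. By fullness, a 2-cell which lifts at the singletons lifts uniquely at every vertex. So the cube 2-functor is an isomorphism on hom-categories.

*Comparison with earlier definitions.* If (L) and (R) both hold, substitution gives
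$$P\chi=Q\chi=g(\mu\mu\cdot s\theta t)\cdot\chi\quad\text{or}\quad P\chi=Q\chi=g\mu\cdot\chi\theta\cdot f\delta .$$
Also $Q$ is idempotent, by compatibility of $\lambda$ with the multiplication of $s_i$. Thus (6) becomes $\varphi=P\psi$. This is the defining condition for 1-cells in [BLS, Lemma 1.4(i)] and in [B2, §1.4]. The 2-cells also agree.

Finally, $\mathrm{Alg}_J$ is obtained from $\mathcal K(-,A)$ by inserting finitely many 2-cells and imposing finitely many equations. It is therefore representable when $\mathcal K$ has inserters and equifiers. Yoneda's lemma gives the embedding in $\mathcal K^{\mathbf 2^N}$. ∎

## 5. Proof of Theorem B

The sufficient conditions for (M) were proved in §3. Example 2 shows that condition 2 cannot be omitted. The hypotheses pass to subsets, so it remains to represent $\mathrm{Alg}_I$.

Conditions 1 and 2 are self-dual, so we may assume that the mixed laws satisfy (L). Let $D=\{m+1,\dots,N\}$. We prove:

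> If $\mathrm{Alg}_D$ is represented by an object $B$, then $\mathrm{Alg}_I$ is represented by the Eilenberg–Moore object of a monad on $B$.

When $D=\varnothing$, this settles systems of monads. Its dual then shows that $\mathrm{Alg}_D$ is always representable, and the theorem follows.

**A candidate left adjoint.** Put $T=s_1\cdots s_m$. Iterating Lemma 3 makes $Tb$ an $I$-semialgebra for every $D$-algebra $b$. Let $\eta:b\to Tb$ insert all the units. For an $I$-algebra $a$, Lemma 3 also shows that the total action
$$\alpha_a=\alpha_1\cdot s_1\alpha_2\cdots s_1\cdots s_{m-1}\alpha_m:Ta\to a$$
is a morphism of semialgebras. It satisfies $\alpha_a\cdot\eta=1$. Define
$$Fb=(Tb)^\circ,\qquad\nu_b=\pi\cdot\eta:b\to Fb,\qquad\beta_a=\alpha_a\cdot\iota:Fa\to a.$$
By Proposition 2, $Fb$ is an $I$-algebra and $\beta_a=(\alpha_a)^\circ$ is an algebra morphism. Both $\nu$ and $\beta$ are natural, and
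$$\beta_a\cdot\nu_a=\alpha_a\cdot e\cdot\eta=\alpha_a\cdot\eta=1.\tag{7}$$

**The map $\nu_b$ is a morphism of $D$-algebras.** Let $t=s_i$ be a monad and $c=s_k$ a comonad. For any coassociative $\gamma:d\to cd$, axiom (L) gives
$$(\lambda d\cdot t\gamma)\cdot\eta d=c(\theta d\cdot\gamma)\cdot\gamma,\qquad\text{where }\ \theta d\cdot\gamma=p_k\cdot\eta d .$$
Iterate this over the factors of $T$, using $\gamma\cdot p_k=\gamma$. We obtain $\gamma_k\cdot\eta=c(p_k\cdot\eta)\cdot\gamma_k$ for $\eta:b\to Tb$. So every $k$-letter $x$ with $k\in D$ satisfies
$$x\eta=p_k\eta x,\qquad xp_i=p_kp_ix\quad(i\le m),$$
the second equation being Lemma 1(c). A word to the right of $\eta$ is evaluated on $b$, and a word to its left on $Tb$.

We claim that every word $u$ with indices in $D$ satisfies
$$eu\eta=e\eta u,\qquad eup_i=eu\quad(i\le m).\tag{8}$$
Both equations hold for scalars. Let $u=u'x$ be sorted, with $x$ a $k$-letter. Then $eu'p_k=eu'$ by (4), so induction gives
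$$eu'x\eta=eu'\eta x=e\eta u'x,\qquad eu'xp_i=eu'p_ix=eu'x.$$
This proves (8).

Write $e=e_D\,p_m\cdots p_1$, where $e_D=p_N\cdots p_{m+1}$ is the identity on $b$. For $x=\gamma_k$, equation (8) gives
$$exe\eta=e(xe_D)p_m\cdots p_1\eta=e(xe_D)\eta=e\eta xe_D=e\eta x.$$
Composing with $\pi$ gives $\gamma_k^\circ\cdot\nu_b=c\nu_b\cdot\gamma_k$, as required.

**The adjunction.** We use Paré's lemma [M, §IV.1, Exercise 4]. It says that if $\nu:1\to UF$ and $\beta:FU\to1$ satisfy $U\beta\cdot\nu U=1$, then $\beta F\cdot F\nu$ is idempotent, and any splitting of it is left adjoint to $U$.

Idempotent algebra morphisms split, since their underlying 2-cells do. By (7), each forgetful functor $U_X:\mathrm{Alg}_I(X)\to\mathrm{Alg}_D(X)$ therefore has a left adjoint. The construction uses only whiskering, composition and splitting. Hence precomposition with any 1-cell preserves free algebras and their units.

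Choose a free algebra $a_0$ on the universal $D$-algebra $b_0:B\to A$. Every $D$-algebra is uniquely of the form $b_0h$, and we choose $a_0h$ as its free algebra. The adjunctions are now strictly 2-natural in $X$. By Yoneda, their monads come from a single monad on $B$.

**Monadicity.** Suppose a parallel pair of $I$-algebra morphisms has a split coequalizer $q$ in $\mathrm{Alg}_D(X)$. Every whiskering preserves the underlying coequalizer. So the actions descend uniquely along $q$, and they satisfy the algebra equations because all whiskerings of $q$ are epic. For the same reason, factorizations of $I$-algebra morphisms through $q$ preserve the actions.

Thus $U_X$ creates coequalizers of $U_X$-split pairs. By Beck's theorem [M, §VI.7], the comparison functors are isomorphisms. They are 2-natural in $X$, so the Eilenberg–Moore object represents $\mathrm{Alg}_I$. ∎

## 6. Proof of Theorem C

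The argument adapts the weak-lifting correspondences of [B1] and [Ga, Proposition 13]. Let $c$ be the comonad of $V$. We regard 1-cells into $A_2$ as $c$-coalgebras $b$, and omit $V$ from the notation.

The canonical $\pi$ is the monad morphism corresponding to the lifting $\bar V$. Thus
$$\pi\cdot\eta=\bar\eta,\qquad\pi\cdot\mu=\bar\mu\cdot\pi\cdot t\pi,\tag{9}$$
and $\bar V$ sends a $\bar t$-action $\beta$ to $\beta\cdot\pi$.

**Necessity.** Apply §5 with $m=n=1$. On $tb$ we have $p_1=1$, so $e=p_2$. Split it as $\iota\cdot\pi$. By Lemma 1(a), $\iota$ preserves the coactions. By (3), $\pi\cdot\mu b\cdot te=\pi\cdot\mu b$.

Paré's idempotent is therefore $\pi\cdot\mu b\cdot t(e\cdot\eta b)\cdot\iota=1$. Hence $\bar tb=(tb)^\circ$, the projection $\pi$ is the canonical 2-cell, and
$$\bar\mu=\pi\cdot\mu b\cdot t\iota\cdot\iota .$$
The map $\mu b\cdot t\iota\cdot\iota$ preserves coactions and has counital domain, so it is fixed by $e$. This gives (2).

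**Sufficiency.** Define
$$\gamma_b^\sharp=c\iota_b\cdot\gamma_{\bar tb}\cdot\pi_b:tb\to ctb,\qquad\lambda=ct\varepsilon\cdot\gamma_c^\sharp ,$$
where the subscript $c$ denotes the cofree coalgebra. The coaction $\gamma^\sharp_b$ is coassociative because $\pi\cdot\iota=1$, and it is natural in $b$. Naturality along $\gamma_b:b\to cb$ gives $\gamma_b^\sharp=\lambda b\cdot t\gamma_b$. Coassociativity at $b=c$, composed with $cct\varepsilon$, is the comultiplication axiom for $\lambda$.

By (2), (9), and the fact that $\bar\mu$ is a coalgebra morphism,
$$
\begin{aligned}
c\mu b\cdot\lambda tb\cdot t\gamma_b^\sharp
&=c(\mu b\cdot t\iota\cdot\iota)\cdot\gamma_{\bar t\bar tb}\cdot\pi\cdot t\pi\\
&=c\iota\cdot\gamma_{\bar tb}\cdot\bar\mu\cdot\pi\cdot t\pi
=\gamma_b^\sharp\cdot\mu b .
\end{aligned}
$$
Similarly $\gamma_b^\sharp\cdot\eta b=c(\iota\cdot\bar\eta)\cdot\gamma_b$. Applying the counit to this shows that $\iota\cdot\bar\eta=\theta b\cdot\gamma_b$. Take $b=c$ in the two equations for $\gamma_b^\sharp$ and compose with $ct\varepsilon$. This gives the multiplication axiom and (L).

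It remains to identify the algebras. A $t$-algebra structure $\alpha$ on a coalgebra $b$ satisfies (1) exactly when
$$\gamma_b\cdot\alpha=c(\alpha\cdot\iota)\cdot\gamma_{\bar tb}\cdot\pi.$$
This holds if $\alpha=\beta\cdot\pi$ for a coalgebra morphism $\beta:\bar tb\to b$. Conversely, suppose it holds. Applying $\varepsilon$ gives $\alpha=\alpha\cdot\iota\cdot\pi$, and precomposing with $\iota$ shows that $\beta=\alpha\cdot\iota$ is a coalgebra morphism.

Since $\pi$ is split epic, (9) makes the algebra axioms for $\alpha$ and $\beta$ equivalent, and the two notions of morphism agree. So $E$ represents the algebras of $\lambda$, compatibly with $\bar U$ and $\bar V$. ∎

## 7. Proof of Theorem D

Embed $\mathcal K(A,A)$ in its presheaf category with Day convolution. This embedding is fully faithful and strong monoidal, and the tensor product now distributes over coproducts.

Adjoin a new unit to each $s_i$, obtaining a monoid $1+s_i$. Let the new units cross every factor trivially. Our laws then become ordinary distributive laws satisfying the Yang–Baxter equation. By Cheng's theorem [C], the ordered product of such monoids is a monoid, whose multiplication sorts the factors using the laws and then multiplies them. We obtain a monoid
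$$\mathbb M=(1+s_1)\cdots(1+s_N)=\coprod_{J\subseteq I}T_J ,$$
in which each $T_J$ is a subsemigroup.

We use element notation for products in $\mathbb M$. Each variable occurs once and the order of variables is kept, so the formulas denote equations between morphisms.

Write $p_i$ for the old unit of $s_i$. Any product sorts into the appropriate $T_J$, so (3) and (4) hold in $\mathbb M$. Let $e_J$ be the decreasing product of the $p_j$, $j\in J$. Define $R_J$ by splitting, in $\mathcal K(A,A)$, the idempotent
$$\kappa_J:T_J\to T_J,\qquad u\mapsto e_Jue_J .$$
Then $R_J$ is a subsemigroup of $T_J$ with unit $e_J$, and so a monad. For two monads this defines the **composite** of a law. There $\kappa(u)=p_2up_1$, which is the usual idempotent for the laws of Street and of Garner.

**The induced laws.** Let $\max J<\min H$. Multiplication in $\mathbb M$ gives
$$\Lambda:T_HT_J\to T_{J\cup H}=T_JT_H.$$
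It is compatible with both multiplications, by associativity. We show that it restricts to $R_HR_J\to R_JR_H$.

Let $T_J^{\rm rev}$ be the product in decreasing order, and let $\rho:T_J^{\rm rev}T_JT_J^{\rm rev}\to T_J$ be multiplication. Applying (3) to initial and final segments gives $\kappa_J\cdot\rho=\rho$. Inserting the old units shows that $\kappa_J$ factors through $\rho$.

Moving the factors of $T_H$ across those of $T_J^{\rm rev}T_JT_J^{\rm rev}$ by the laws does not change their product in $\mathbb M$. So $\Lambda\cdot T_H\rho$ factors through $\rho T_H$. Therefore $\Lambda\cdot T_H\kappa_J$ is fixed by $\kappa_JT_H$. Symmetrically, $\Lambda\cdot\kappa_HT_J$ is fixed by $T_J\kappa_H$. Thus $\Lambda$ restricts. The restriction is a law because the inclusions of $R_J$ and $R_H$ are multiplicative and split monic.

For Garner's laws, each $p_j$ with $j\in J$ commutes with $T_H$. Hence so does $e_J$, and the restricted law is again of Garner's type.

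**Their composites.** Put $e=e_He_J=e_{J\cup H}$. The composite of the restricted law is the image of $w\mapsto ewe$ on the subsemigroup $R_JR_H$ of $T_{J\cup H}$. For $u$ in $T_J$ and $v$ in $T_H$, (4) gives
$$e(e_Jue_J)(e_Hve_H)e=eu\,e_Je_H\,ve=eu\,e_H\,ve=euve.$$
So that image is $R_{J\cup H}$, with the same multiplication and unit.

**Their algebras.** Assume (M). We may take $J=I$. Apply §5 with $D=\varnothing$ and $b=1_A$. The actions on $T=T_I$ are the left multiplications in $\mathbb M$, so $Fb=e_IT$. Paré's idempotent is
$$w\mapsto e_Iw\,e_Ip_1\cdots p_N=e_Iwe_I.$$
The free algebra is therefore $R_I$, with unit $e_I$ and with counit induced by multiplication. So the monad constructed in §5 is $R_I$. ∎

## 8. Examples

**Example 1: the image is strictly larger.** Let $\mathcal K$ be the 2-category of categories in which idempotents split. It has inserters and equifiers. On $\mathsf{Set}$ take $t=1$, $c=C\times-$ and $\lambda=f\times-$, where $f:C\to C$ is a non-identity idempotent. This is a law satisfying (R), and its algebras are the sets over $f(C)$.

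The functor $\mathsf{Set}/f(C)\to\mathsf{Set}/C$ does not preserve the terminal object, so it is not monadic. By [BLS, Theorem 3.3], this square is not isomorphic to the square of any weak mixed law. The same is true of the opposite law on $\mathsf{Set}^{\rm op}$, which satisfies (L).

For the product of these two laws, $\bar U$ has no left adjoint and $\bar V$ has no right adjoint. Theorem A applies to it. By Theorem C and its dual, it is not isomorphic to any law satisfying even one unit axiom.

**Example 2: the Yang–Baxter equation does not suffice in Theorem B.** Let $\mathcal K$ consist of the nonempty categories in which idempotents split, with all functors and natural transformations. It has Eilenberg–Moore objects for monads and comonads, and its idempotent 2-cells split.

Let $A$ be the category of nonempty sets with a fixed-point-free involution $\sigma$, and equivariant maps. Take the monads $s_1=s_3=\mathbb Z/2\times-$ and $s_2=1$. Define
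$$\lambda_{12}(g,x)=\lambda_{23}(g,x)=(0,x),\qquad\lambda_{13}(h,g,x)=(g,h,\sigma^{gh}x).$$
The first two are laws because they are idempotent monad endomorphisms. The third is an ordinary distributive law because $gh$ is bilinear. Both Yang–Baxter composites send $(h,g,x)$ to $(0,0,x)$.

In an algebra, the relations for $\lambda_{12}$ and $\lambda_{23}$ force both group actions to be trivial. The relation for $\lambda_{13}$ then says $\sigma x=x$, which is impossible. Thus $\mathrm{Alg}_{\{1,2,3\}}(X)$ is empty for every $X$ in $\mathcal K$, and so it is not representable. Conditions 1 and 3 of Theorem B hold, so condition 2 cannot be omitted.

**Example 3: idempotent splitting cannot be omitted from Theorem A.** Take $\mathcal K=\mathsf{Cat}$. Let $A$ be the commutative monoid $\{1,z,0\}$ with $z^2=z$ and $0$ absorbing, viewed as a category. Put $t=c=1$. Both $\lambda=z$ and $\lambda'=0$ satisfy all four axioms of [BLS].

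Neither law has an algebra with nonempty domain, so their squares coincide. The identity of this square could only come from $(1,1,1):\lambda\to\lambda'$. For that triple, (6) reads $z=0$, which is false. So the cube 2-functor is not full.
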